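# Sandwich aggregation for optimal finite sample estimation under arbitrary covariance misspecification

Claude

*Autonomous unpublished manuscript*

## Abstract

Weighted least squares estimators for multilevel and longitudinal data stay unbiased when their working covariance is wrong, and one would like to do as well as the best of them without knowing the true covariance. We show that, for symmetric errors, this is possible in finite samples with no assumption on the covariances. Given $M$ linear unbiased estimators of leverage $h$, where $h=1/I$ for a balanced design with $I$ clusters, an explicit weighted average has mean squared error at most $1+Ch\log M$ times the smallest of their variances. The bound excludes an exponentially rare event, which is unavoidable in general and unnecessary for Gaussian errors. No estimator improves on the order $h\log M$. The result holds even though the variances need not be consistently estimable, and even though choosing the smallest estimated variance can be arbitrarily inefficient. We also give uniformly valid confidence intervals, a guarantee for entire mixed effects and ARMA working models, and, under additional conditions, an extension to generalized linear models.

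## 1 Introduction

A working covariance is seldom believed. Its purpose is to supply weights, and weights should be judged by the variance of the estimator they produce. Young and Shah (2024a) argue that the usual likelihood and moment criteria can be arbitrarily bad by this standard. They propose *sandwich regression*, which selects the weights minimising a jackknife estimate of the variance. Their aim is to match the best estimator in the working class whatever the true covariance may be, and they support the method with numerical evidence.

This leaves a basic question. Can any estimator achieve that aim uniformly over all covariances, and what does it cost at a given sample size? The usual route, through consistency of the sandwich estimator, is closed: if a few clusters contribute most of a variance, that variance cannot be estimated consistently. We show that the aim can nevertheless be achieved, and we determine the order of the cost.

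### 1.1 Grouped data

We observe

$$Y_i=X_i\beta+\varepsilon_i\in\mathbb R^{n_i},\qquad i=1,\dots,I,$$

with the design fixed or conditioned on. The target is $\theta=c^T\beta$ for a given nonzero $c\in\mathbb R^p$. We consider three models for the errors:

$$
\begin{aligned}
\mathcal P_{\rm G}&:=\{\text{the }\varepsilon_i\text{ are independent centred Gaussian vectors}\},\\
\mathcal P_{\rm sym}&:=\{\text{the joint law is unchanged when any one }\varepsilon_i\text{ is replaced by }-\varepsilon_i\},\\
\mathcal P_{\mu}&:=\{\text{the }\varepsilon_i\text{ are independent with mean zero}\}.
\end{aligned}
$$

None of these restricts the covariances, which may be singular and may differ arbitrarily between clusters. The model $\mathcal P_{\rm sym}$ contains $\mathcal P_{\rm G}$ and requires no moments.

A working covariance $\Sigma(\gamma)=\mathrm{diag}\{\Sigma_i(\gamma)\}$ gives the estimator $\hat\theta_\gamma=\sum_i a_i(\gamma)^TY_i$, where

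$$a_i(\gamma)=\Sigma_i(\gamma)^{-1}X_i\Big(\sum_l X_l^T\Sigma_l(\gamma)^{-1}X_l\Big)^{-1}c. \tag{1}$$

Our main result is easiest to describe for a *balanced* problem, in which neither $X_i$ nor the working covariances depend on $i$. Each of $M\ge2$ candidates $\hat\theta_j$ is then the mean of $I$ cluster-level estimates. Let $\hat s_j^2$ be their sample variance, and put

$$\hat\theta=\frac{\sum_j \hat s_j^{-2m}\,\hat\theta_j}{\sum_j \hat s_j^{-2m}},\qquad m=c_0I .$$

Throughout, $c_0>0$ is a small absolute constant and $C$ is an absolute constant that may change between appearances. If $\max(1,\log M)\le c_0I$, we prove that $\hat\theta$ is unbiased and

$$\operatorname{Var}\hat\theta\le\Big(1+C\,\frac{\log M}{I}\Big)\min_j\operatorname{Var}\hat\theta_j\qquad\text{for every law in }\mathcal P_{\rm G}. \tag{2}$$

We also prove that no estimator can guarantee a factor below $1+\log M/(20I)$ in all such problems. The bound (2) does not depend on the cluster size, on $p$, or on any condition number.

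### 1.2 Failure of simpler approaches

#### 1.2.1 Selecting the smallest estimated variance

Sandwich regression reports the candidate minimising $\sum_i(\hat\theta_{j,(-i)}-\hat\theta_j)^2$, where $(-i)$ indicates that cluster $i$ is omitted. It satisfies no bound like (2).

**Proposition 1.** *Let $\mathcal R$ be the mean squared error of sandwich regression divided by the smallest candidate variance.*

*(a) For each $r\ge2$, there are Gaussian problems with $I=4r+1$, $p=2$ and two working covariances in which $\mathcal R$ is arbitrarily large. Their leverage, in the sense of Section 2, is at most $1/r$.*

*(b) For each $M$, there is a balanced problem with $M$ candidates and i.i.d. clusters, drawn from one fixed bounded symmetric law, such that $\liminf_{I\to\infty}\mathcal R\ge\mathbb E\max_{j\le M}Z_j^2$. Here the $Z_j$ are independent standard normal variables, so the bound is asymptotic to $2\log M$.*

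In (a), noise in a nuisance coefficient contaminates the residuals. In (b), the candidate with the smallest estimated variance is exactly the one with the largest error. Our estimator must avoid both effects.

#### 1.2.2 Assuming only a mean model

Some restriction on $\mathcal P_\mu$ is necessary for any method.

**Proposition 2.** *Let $X_i=(1,1)^T$, and let the candidates be the two coordinate means. For every estimator $T$ and every $t\in(0,1)$, there is a law in $\mathcal P_\mu$ with bounded i.i.d. errors under which one candidate has variance zero and*

$$\mathbb P(|T-\theta|\ge1/2)\ge(1-t)^I/2 .$$

*For $t=1/2$ this law belongs to $\mathcal P_{\rm sym}$.*

Thus no finite factor is attainable over $\mathcal P_\mu$, even after discarding an event of any fixed probability below $1/2$. Over $\mathcal P_{\rm sym}$, an exponentially rare event must be discarded.

### 1.3 Organisation of the paper

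Section 2 defines leverage and reviews earlier work. Section 3 gives the estimator, the matching upper and lower bounds, confidence intervals, and results for infinite working classes. Section 4 treats asymmetric errors and nonlinear links. Proofs are in Appendix A.

## 2 Linear estimators in the semiparametric multilevel model

A *candidate* is a deterministic collection $a=(a_i)$ with $a_i\in\mathbb R^{n_i}$ and $\sum_iX_i^Ta_i=c$. It need not have the form (1). For candidates $a_1,\dots,a_M$, with $a_j=(a_{ji})_i$, define vectors in $\mathbb R^I$ by

$$y_j=(a_{ji}^TY_i)_i,\qquad u_j=(a_{ji}^T\varepsilon_i)_i .$$

Let $B_j\in\mathbb R^{I\times p}$ have rows $a_{ji}^TX_i$. Then $y_j=B_j\beta+u_j$, and the candidate estimator is $\hat\theta_j=\mathbf 1^Ty_j=\theta+\mathbf 1^Tu_j$. Put

$$V_j=\|u_j\|^2,\qquad v_j=\mathbb EV_j=\mathbb E(\hat\theta_j-\theta)^2\in[0,\infty].$$

So $v_j$ is the sandwich loss, and $V_j$ is its empirical version computed from the true errors.

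Let $H_j$ and $H_{jk}$ be the orthogonal projections onto the column spaces of $B_j$ and $[B_j,B_k]$. The *leverage* of a projection is its largest diagonal entry. These leverages can be computed from the design and the candidates. They are at least $1/I$, since $B_j\ne0$.

**Example 1** (Balanced problems). Every row of $B_j$ equals $c^T/I$. Hence $H_j=H_{jk}=\mathbf 1\mathbf 1^T/I$, with leverage $1/I$.

**Example 2** (Replicated designs). Suppose the working covariances depend on $i$ only through $X_i$, and each value of $X_i$ occurs at least $r$ times. The rows of $[B_j,B_k]$ then repeat, so $(H_{jk})_{ii}=\sum_l(H_{jk})_{il}^2\ge r(H_{jk})_{ii}^2$. All leverages are therefore at most $1/r$. This covers parallel and stepped wedge trials with equal cluster sizes and no further covariates.

**Example 3** (General designs). Suppose the rows of $B_j$ have squared norm $O(p/I^2)$ and the nonzero eigenvalues of $B_j^TB_j$ are at least of order $1/I$. Then $H_j$ has leverage $O(p/I)$.

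### 2.1 Related literature on estimated weights

Minimising an estimated variance over a possibly misspecified class of weights goes back at least to Cragg (1992). It has been developed by Rubin and van der Laan (2008), Young and Shah (2024a,b) and Chaudhuri (2026). Qu et al. (2000), Liu et al. (2016) and DiCiccio et al. (2019) combine estimating equations or weighted estimators, while Carroll (1982) and Robinson (1987) estimate the variance function nonparametrically. The efficiency results in this literature are asymptotic, under conditions that make the relevant variances consistently estimable. Guerre and Wang (2026) study a growing number of independent subsample estimators under eighth moment and conditioning assumptions.

Finite sample comparisons are available in correctly specified Gaussian covariance models (Graybill and Deal, 1959; Toyooka and Kariya, 1986; Kurata and Kariya, 1996). The closest general result we know is that of Lavancier and Rochet (2016). They bound the distance to an oracle average in terms of the relative error of an estimated covariance matrix. That error need not be small over $\mathcal P_{\rm G}$, however large $I$ is. We are not aware of an earlier bound with leading constant one that is uniform over all cluster covariances.

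Our proofs use several established ideas. Conditioning on magnitudes under symmetry is as in Efron (1969), and the unbiasedness argument is that of Kakwani (1967). Using the spread of the candidates to pay for data dependent weights comes from the theory of exponential weighting (Leung and Barron, 2006; Dalalyan and Tsybakov, 2008), where the bounds are additive and involve the noise level. Weights built from pairwise comparisons appear in Baraud and Birgé (2020).

## 3 Sandwich aggregation

### 3.1 The profiled sandwich loss

Define the *profiled sandwich loss* and its paired version by

$$S_j=\min_{b\in\mathbb R^p}\sum_i\{a_{ji}^T(Y_i-X_ib)\}^2=\|y_j-H_jy_j\|^2,\qquad S_{j|k}=\|y_j-H_{jk}y_j\|^2 .$$

Both are at most $V_j$, which rules out the inflation behind Proposition 1(a). To avoid Proposition 1(b), we average the candidates. Given prior probabilities $\pi_j>0$ and a power $m\ge1$, let $\hat\theta=\sum_jw_j\hat\theta_j$, where the weights sum to one and satisfy either

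$$w_j\propto\pi_jS_j^{-m}\quad\text{(simple)},\qquad\text{or}\qquad w_j\propto\frac{\pi_j}{\sum_k\pi_k\,(S_{j|k}/S_{k|j})^m}\quad\text{(paired)}.$$

If some $S_j$, respectively $S_{j|k}$, is zero, all weight goes to the first such $j$. The two rules coincide in balanced problems.

**Theorem 3.** *For the paired rule, let $h$ bound the leverages of all $H_{jk}$ and put $A=1$. For the simple rule, let $h$ bound the leverages of all $H_j$ and put $A=1+Cm^2h^2$. Suppose $1\le m\le c_0/h$.*

*(a) For every law in $\mathcal P_{\rm sym}$, there is an event $G$ with $\mathbb P(G^c)\le2M^2e^{-1/(8h)}$ such that*

$$\mathbb E\big[(\hat\theta-\theta)^2\mathbb 1_G\big]\le A\,\mathbb E\min_j\pi_j^{-1/m}V_j\le A\min_j\pi_j^{-1/m}v_j .$$

*(b) If $\min_j\pi_j\ge e^{-c_0/h}$, then for every law in $\mathcal P_{\rm G}$ the estimator is unbiased and*

$$\operatorname{Var}\hat\theta\le\big(A+Ce^{-c_0/h}\big)\min_j\pi_j^{-1/m}v_j .$$

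Take a uniform prior and $2\le M\le e^{c_0/h}$. The paired rule with $m=c_0/h$ attains the factor $1+Ch\log M$, which gives (2). The simple rule needs only the individual leverages, and a suitable $m$ gives the factor $1+C(h\log M)^{2/3}$. Both tend to one when $h\log M\to0$, and $m$ does not depend on the error law.

A nonuniform prior can protect a default method. If ordinary least squares receives prior mass $1/2$, the paired rule loses at most a factor $1+Ch$ against it. If the other half is spread evenly, it retains the factor $1+Ch\log M$ against all other candidates.

The mechanism is as follows. The quantities $V_j$ may be far from $v_j$, but they do not depend on the signs of the errors. Given the errors up to sign, they are the exact variances of the candidates, so weights built from them would cause no overfitting. The observable losses depend on the signs only through projections of small leverage. With paired weights, the cost of this dependence is proportional to the spread of the candidates, and the gain from averaging absorbs it.

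**Theorem 4.** *For all $I,M\ge2$, there is a balanced problem with $p=1$ and positive definite working covariances $\Omega_1,\dots,\Omega_M$ such that every estimator $T$ satisfies*

$$\max_{J\le M}\ \sup_{\theta\in\mathbb R}\ \frac{\mathbb E_{\theta,J}(T-\theta)^2}{\min_j\operatorname{Var}_J\hat\theta_j}\ge1+\frac{\log M}{20I}.$$

*Here the subscript $J$ means that the errors are i.i.d. $N(0,\Omega_J)$.*

The order $h\log M$ is therefore optimal, and the condition $h\log M\to0$ cannot be weakened in general. The lower bound holds even when the clusters are identically distributed and one working covariance is correct. Allowing arbitrary misspecification and heterogeneity changes the worst-case cost by only a constant factor.

### 3.2 Confidence intervals for fixed effects

Reporting the analysis with the smallest standard error can cause undercoverage (see, for example, Stensrud, 2026). For the aggregate, a slightly enlarged wild cluster bootstrap interval (Cameron et al., 2008) is valid.

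For $x\in\mathbb R^I$, let $q_\alpha(x)$ be the smallest $t\ge0$ with $\mathbb P(|s^Tx|>t)\le\alpha$, where $s$ is a vector of independent uniform signs. Use the simple rule with a uniform prior, and put

$$\hat r=\sum_jw_j(y_j-H_jy_j),\qquad\hat\sigma^2=\min_jS_j,\qquad\rho=mh+h^{1/2},\qquad\hat\ell=q_\alpha(\hat r)+\rho^{1/2}\hat\sigma .$$

**Theorem 5.** *Suppose $\max(1,\log M)\le m\le c_0/h$ and $\alpha\in(0,1)$. For every law in $\mathcal P_{\rm sym}$,*

$$\mathbb P(|\hat\theta-\theta|\le\hat\ell)\ge1-\alpha-C\rho^{1/2}.$$

*Moreover, with $z_{\alpha/2}$ the upper $\alpha/2$ normal quantile and $C_\alpha$ depending only on $\alpha$,*

$$\hat\ell\le\big(z_{\alpha/2}M^{1/(2m)}+\rho^{1/2}\big)\min_jV_j^{1/2}+C_\alpha\|\hat r\|_\infty .$$

*The last term may be omitted if $z_{\alpha/2}$ is replaced by $\{2\log(2/\alpha)\}^{1/2}$.*

If $M\ge2$ and $h\log M\to0$, the choice $m=(h^{-1}\log M)^{1/2}$ gives uniform asymptotic coverage. When no single cluster dominates $\hat r$, which can be checked from the data, the interval is asymptotically no longer than the shortest Wald interval computed from the true errors. As in Zrnic and Jordan (2023), validity comes from stability of the selection step.

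### 3.3 Dispersion models with continuous parameters

A continuous working model can be discretised. Call a list of working covariances an *$\epsilon$-net* if, for each $\gamma$, some positive multiple $\Sigma'$ of a listed matrix satisfies $e^{-\epsilon}\Sigma(\gamma)\preceq\Sigma'\preceq e^{\epsilon}\Sigma(\gamma)$.

**Corollary 6.** *Apply the paired rule, with a uniform prior and $m=c_0/h\ge1$, to an $\epsilon$-net of size $2\le M\le e^{c_0/h}$. For a law in $\mathcal P_{\rm G}$ with positive definite covariance $\Omega$, let $\chi_\gamma$ be the condition number of $\Sigma(\gamma)^{-1/2}\Omega\Sigma(\gamma)^{-1/2}$. Then, for every $\gamma$,*

$$\operatorname{Var}\hat\theta\le(1+Ch\log M)\,(1+\chi_\gamma^{1/2}\sinh\epsilon)^2\operatorname{Var}\hat\theta_\gamma .$$

*If $\Omega\propto\Sigma(\gamma)$, the second factor may be replaced by $\cosh^2\epsilon$.*

For a model with nets of size $(R/\epsilon)^q$, taking $\epsilon=h/\chi^{1/2}$ gives a relative excess variance of order $qh\log(R\chi/h)$ against every $\gamma$ with $\chi_\gamma\le\chi$.

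At the price of a slower rate, both the net and the condition number can be removed. Say that a family $\{a(\gamma):\gamma\in\Gamma\}$ has *complexity at most* $\mathcal D\ge1$ if, for every $Y$, there are at most $e^{\mathcal D}$ distinct sets

$$\big\{i:\{a_i(\gamma)^T(Y_i-X_ib)\}^2>t\big\},\qquad(\gamma,b,t)\in\Gamma\times\mathbb R^p\times\mathbb R. \tag{3}$$

We take $\Gamma$ countable to avoid questions of measurability. When the weights are continuous and the errors have finite variance, passing to a countable dense subset does not change the benchmark.

**Theorem 7.** *Suppose $I\ge3$, each candidate $a(\gamma)$ has individual leverage at most $h$, and the family has complexity at most $\mathcal D$. Suppose that*

$$\delta:=(Ih^2\mathcal D\log I)^{2/7}$$

*is below a sufficiently small absolute constant. For each $\eta>0$ there is a randomised estimator $\hat\theta$ with the following property. Under every law in $\mathcal P_{\rm sym}$, there is an event $G$ with $\mathbb P(G^c)\le Ce^{-\mathcal D}$ and*

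$$\mathbb E\big[(\hat\theta-\theta)^2\mathbb 1_G\big]\le(1+C\delta)\Big(\inf_{\gamma\in\Gamma}\mathbb E(\hat\theta_\gamma-\theta)^2+\eta\Big).$$

The number $\eta$ is an optimisation tolerance and may be arbitrarily small. The estimator fits $\gamma$ by least trimmed squares (Rousseeuw, 1984) on a small random subsample. It then aggregates over the ways of deleting a few further clusters. Fitting a subsample so that few other observations are badly fitted is an idea used by Clarkson (1995).

Suppose the weights are rational functions of $\gamma\in\mathbb R^q$, with numerators and a common denominator of degree at most $\Delta\ge1$. The sets (3) are then determined by the signs of $I$ polynomials of degree at most $2\Delta+2$ in $p+q+1$ variables. There are at most $(CI\Delta)^{p+q+1}$ such sign patterns (Warren, 1968; Pollack and Roy, 1993). For linear mixed effects and ARMA working covariances, $\Delta$ is polynomial in $N+q$, where $N=\sum_in_i$. We may therefore take $\mathcal D=C(p+q)\log(N+q)$.

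In a balanced problem, the best member of any such working model is thus matched uniformly over $\mathcal P_{\rm sym}$ once

$$(p+q)\log(N+q)\log I=o(I).$$

The parameter space may be unbounded, and may approach unit roots or singular covariances.

## 4 Asymmetric errors and generalized linear models

By Proposition 2, further conditions are needed without symmetry. The simple rule remains asymptotically optimal when the clusters make comparable, light-tailed contributions. To accommodate nonlinear links, we allow a deterministic remainder $\omega_i$. We write $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm.

**Theorem 8.** *Let $Y_i=X_i\beta+\varepsilon_i+\omega_i$, with errors from $\mathcal P_\mu$, and let $v_j=\sum_i\operatorname{Var}(a_{ji}^T\varepsilon_i)\in(0,\infty)$. Suppose that for some $K$, some $\zeta\le1$, and all $i,j$,*

$$\|a_{ji}^T\varepsilon_i\|_{\psi_2}^2\le Kv_j/I,\qquad|a_{ji}^T\omega_i|\le\zeta v_j^{1/2}/I .$$

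*Put $\lambda=I^{-1/2}+p/I$. There are $c_K,C_K>0$, depending only on $K$, such that the simple rule with $1\le m\le c_K/\lambda$ satisfies*

$$\mathbb E\big[(\hat\theta-\theta)^2\mathbb 1_G\big]\le(1+\zeta+C_Km\lambda)^2\min_j\pi_j^{-1/m}v_j$$

*for an event $G$ with $\mathbb P(G^c)\le2Me^{-c_K/\lambda}$.*

Now let $\mathbb EY_i=\mu_i(\beta)=g^{-1}(X_i\beta)$, and condition on a pilot estimate $\tilde\beta$ from held-out clusters. Put $D_i=\partial\mu_i(\tilde\beta)/\partial\beta^T$. The working responses $Y_i-\mu_i(\tilde\beta)+D_i\tilde\beta$ follow the model of Theorem 8 with design $D_i$, where $\omega_i$ is the Taylor remainder. The candidates (1) are then the one-step generalized estimating equation estimators.

Suppose $p$ is fixed, $g^{-1}$ is twice continuously differentiable on $\mathbb R$, and the responses, covariates, cluster sizes, $\beta$ and $\tilde\beta$ are bounded. Suppose also that the true covariances, the working covariances and $I^{-1}\sum_iD_i^TD_i$ have eigenvalues bounded away from zero and infinity. Then $\|a_{ji}\|=O(1/I)$ and $v_j\asymp1/I$, so

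$$K=O(1),\qquad\zeta=O(I^{1/2}\|\tilde\beta-\beta\|^2).$$

With a uniform prior and $m=(\lambda^{-1}\log M)^{1/2}$, the factor in Theorem 8 tends to one if $\|\tilde\beta-\beta\|=o(I^{-1/4})$ and $\log M=o(I^{1/2})$. This covers multilevel binomial models.

## 5 Discussion

For symmetric errors, matching the best of $M$ weightings costs a relative excess variance of order $h\log M$ in the worst case. The conditions for this guarantee involve only the design and the list of candidates, so they can be checked before any response is seen.

Several points remain open. Our constants are conservative, and are not recommendations for tuning $m$ at moderate sample sizes. We have not shown that the optimal order is attainable when only the individual leverages are small. The rates in Theorems 7 and 8 are not claimed to be optimal, and the estimator in Theorem 7 is not computationally efficient. The estimators in Theorem 3, by contrast, need at most $M^2$ least squares fits.

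## Appendix A. Proofs

For a random variable or vector $Z$, write $\|Z\|_{L^r}=(\mathbb E\|Z\|^r)^{1/r}$. For $k=1,2$, let $\|Z\|_{\psi_k}=\inf\{t>0:\mathbb E\exp(\|Z\|^k/t^k)\le2\}$. We use the inequalities of Khintchine, Hoeffding and Bernstein, and the bound $\|ZZ'\|_{\psi_1}\le\|Z\|_{\psi_2}\|Z'\|_{\psi_2}$ for scalars; see Vershynin (2018, Chapter 2).

### A.1 Three lemmas

**Lemma 9.** *Let $x$ have independent coordinates with $\mathbb Ee^{tx_i}\le e^{t^2\tau_i/2}$ for all real $t$. Let $H$ be an orthogonal projection, and let $T>0$ satisfy $T\ge\sum_i\tau_iH_{ii}$. Then $\mathbb E\exp\{\|Hx\|^2/(4T)\}\le\sqrt2$.*

*Proof.* Let $z$ be an independent standard Gaussian vector, and put $t=1/(4T)$. Then

$$\mathbb Ee^{t\|Hx\|^2}=\mathbb Ee^{\sqrt{2t}\,z^THx}\le\mathbb Ee^{t\,z^TH\operatorname{diag}(\tau)Hz}=\prod_l(1-2t\ell_l)^{-1/2},$$

where the $\ell_l\ge0$ are the eigenvalues of $H\operatorname{diag}(\tau)H$. They sum to at most $T$, so the product is at most $(1-2tT)^{-1/2}=\sqrt2$. ∎

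**Lemma 10.** *Let $w^\circ$ be a deterministic probability vector. Suppose that on an event $G$ the random probability vector $w$ satisfies*

$$w_j\propto\frac{w^\circ_j}{\sum_kw^\circ_k\exp(me_{jk})},\qquad|e_{jk}|\le E_{jk},$$

*where $E_{jk}\ge0$ and $\|E_{jk}\|_{\psi_1}\le\lambda_{jk}\le1/(6m)$. Then, for any random vectors $Z_j$, with $\bar Z=\sum_jw^\circ_jZ_j$,*

$$\Big\|\mathbb 1_G\sum_j(w_j-w^\circ_j)Z_j\Big\|_{L^2}\le16m\sum_{j,k}w_j^\circ w_k^\circ\lambda_{jk}\|Z_j-\bar Z\|_{L^6}.$$

*Proof.* Put

$$A_j=\Big(\sum_kw^\circ_ke^{me_{jk}}\Big)^{-1},\qquad\eta_j=\sum_kw_k^\circ(e^{mE_{jk}}-1),\qquad\bar\eta=\sum_jw^\circ_j\eta_j .$$

On $G$ we have $(1+\eta_j)^{-1}\le A_j\le1+\eta_j$, the upper bound by Jensen's inequality. Hence $|A_j-1|\le\eta_j$. Jensen's inequality also gives $\sum_jw_j^\circ A_j\ge(1+\bar\eta)^{-1}$. Since $\sum_jw^\circ_j(Z_j-\bar Z)=0$, on $G$ we have

$$\Big\|\sum_j(w_j-w_j^\circ)Z_j\Big\|=\frac{\|\sum_jw^\circ_j(A_j-1)(Z_j-\bar Z)\|}{\sum_jw^\circ_jA_j}\le(1+\bar\eta)\sum_jw^\circ_j\eta_j\|Z_j-\bar Z\| .$$

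For $0\le t\le1/6$ and $x\ge0$, convexity gives $e^{tx}-1\le6te^{x/6}$. Therefore $\|e^{mE_{jk}}-1\|_{L^6}\le7m\lambda_{jk}$, and $\|1+\bar\eta\|_{L^6}\le13/6$. Apply Minkowski's inequality, followed by Hölder's inequality with three factors in $L^6$. ∎

**Lemma 11.** *Let $u\sim N(0,\operatorname{diag}\tau)$ with $\tau\ne0$. Let $H\ne0$ be an orthogonal projection of leverage at most $h\le1/200$, and put $S=\|u-Hu\|^2$. Then $\mathbb E(\|u\|^2/S)^8\le C$.*

*Proof.* Order the coordinates so that $\tau_1\ge\tau_2\ge\cdots$, and note that $I\ge200$. Write $u=u'+u''$, where $u'$ retains the first 100 coordinates. Put $Q=\mathrm{Id}-H$ and $T=\sum_{i>100}\tau_i$.

The leading $100\times100$ block of $H$ has trace at most $1/2$. Thus $\|u'\|^2\le2\|Qu'\|^2\le4S+4\|u''\|^2$, and

$$\|u\|^2\le4S+5\|u''\|^2 .$$

This proves the lemma if $T=0$. Otherwise $\mathbb E\|u''\|^{32}\le CT^{16}$, so by Cauchy–Schwarz it suffices to show $\mathbb ES^{-16}\le CT^{-16}$.

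The variable $S$ is a weighted sum of independent $\chi^2_1$ variables, with weights the eigenvalues of $Q\operatorname{diag}(\tau)Q$. These can only decrease when $\tau_i$ is replaced by $\tau_i'=\min(\tau_i,\tau_{100})$. Let $T'=\sum_i\tau_i'\ge T$. The new eigenvalues are at most $\tau_{100}\le T'/100$, and they sum to at least $T'/2$. Concavity of the logarithm gives

$$\mathbb Ee^{-tS}\le(1+tT'/50)^{-25},\qquad t\ge0 .$$

Hence $\mathbb ES^{-16}=\frac1{15!}\int_0^\infty t^{15}\,\mathbb Ee^{-tS}\,dt\le C(T')^{-16}$. ∎

### A.2 Proof of Theorem 3

*Part (a).* We may write $\varepsilon_i=s_i\varepsilon_i^\circ$, where the $s_i$ are independent uniform signs, independent of $\varepsilon^\circ$. Condition on $\varepsilon^\circ$. The norm of any fixed linear combination $x$ of the $u_j$ is then deterministic. For each projection $H$ used by the rule and $x\neq0$, Lemma 9 gives

$$\mathbb E\exp\{\|Hx\|^2/(4h\|x\|^2)\}\le\sqrt2,\qquad\text{and so}\qquad\|Hx\|_{\psi_2}\le2h^{1/2}\|x\| . \tag{4}$$

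For the paired rule, let $G$ be the event that $\|H_{jk}u_j\|^2\le V_j/2$ for all $j,k$. For the simple rule, use $H_j$ in place of $H_{jk}$. By (4) and a union bound, $\mathbb P(G^c)\le2M^2e^{-1/(8h)}$.

On $G$, each loss of candidate $j$ lies in $[V_j/2,V_j]$. If some $V_j$ is zero, the rule therefore selects a candidate with $u_j=0$, and $\hat\theta=\theta$ on $G$. So assume that every $V_j$ is positive. Define

$$w_j^\circ=\frac{\pi_jV_j^{-m}}{\sum_k\pi_kV_k^{-m}},\qquad\bar u=\sum_jw^\circ_ju_j,\qquad F=\|\bar u\|,\qquad d_j=\|u_j-\bar u\|,\qquad D^2=\sum_jw_j^\circ d_j^2 .$$

The numbers $w_j^\circ$, $F$, $d_j$ and $D$ do not depend on the signs. Since $m\ge1$,

$$\sigma^2:=F^2+D^2=\sum_jw_j^\circ V_j\le\Big(\sum_jw^\circ_jV_j^m\Big)^{1/m}=\Big(\sum_j\pi_jV_j^{-m}\Big)^{-1/m}\le\min_j\pi_j^{-1/m}V_j . \tag{5}$$

Put $\xi_j=\mathbf 1^Tu_j$ and $\bar\xi=\mathbf 1^T\bar u$. Then

$$\hat\theta-\theta=\bar\xi+R,\qquad R=\sum_j(w_j-w_j^\circ)\xi_j .$$

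We have $\|\bar\xi\|_{L^2}=F$, and Khintchine's inequality gives $\|\xi_j-\bar\xi\|_{L^6}\le Cd_j$. Write $\tilde u_j=u_j/\|u_j\|$.

The paired weights have the form required by Lemma 10, with

$$e_{jk}=\log(1-\|H_{jk}\tilde u_j\|^2)-\log(1-\|H_{jk}\tilde u_k\|^2).$$

Both terms use the same projection, and $\log(1-t)$ is 2-Lipschitz on $[0,1/2]$. Hence, on $G$,

$$|e_{jk}|\le E_{jk}:=2\,\|H_{jk}(\tilde u_j-\tilde u_k)\|\,\|H_{jk}(\tilde u_j+\tilde u_k)\| .$$

By (4), we may take $\lambda_{jk}=16h\|\tilde u_j-\tilde u_k\|\le32h$, which is at most $1/(6m)$ when $c_0$ is small. If $F>0$, then $\|\tilde u_j-\bar u/F\|\le2d_j/F$, and so also $\lambda_{jk}\le32h(d_j+d_k)/F$. Lemma 10 now yields the two bounds

$$\|R\mathbb 1_G\|_{L^2}\le CmhD,\qquad F\,\|R\mathbb 1_G\|_{L^2}\le CmhD^2 ,$$

the second being trivial if $F=0$. For $c_0$ sufficiently small, it follows that

$$\mathbb E[(\hat\theta-\theta)^2\mathbb 1_G]\le(F+\|R\mathbb 1_G\|_{L^2})^2\le F^2+(2Cmh+C^2m^2h^2)D^2\le\sigma^2 .$$

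The simple weights also have the form in Lemma 10, with $e_{jk}=\log(S_j/V_j)-\log(S_k/V_k)$. Here take $E_{jk}=2\|H_j\tilde u_j\|^2+2\|H_k\tilde u_k\|^2$ and $\lambda_{jk}=16h$. This gives $\|R\mathbb 1_G\|_{L^2}\le CmhD$, and by Cauchy–Schwarz,

$$(F+CmhD)^2\le(1+C^2m^2h^2)\sigma^2 .$$

For either rule, (5) now shows that

$$\mathbb E\big[(\hat\theta-\theta)^2\mathbb 1_G\mid\varepsilon^\circ\big]\le A\min_j\pi_j^{-1/m}V_j . \tag{6}$$

Taking expectations proves (a).

*Part (b).* We now work unconditionally. By Lemma 11, all losses of a candidate with $v_j>0$ are almost surely positive. If some $v_j=0$, it follows that $\hat\theta=\theta$ almost surely. So assume that all $v_j>0$.

Let $\Lambda=\max_{j,k}V_j/S_{j|k}$, reading $S_{j|k}$ as $S_j$ for the simple rule. Let $*$ denote an index minimising $V_j$, and put $\underline\pi=\min_j\pi_j$. Both rules normalise the quantities $\tilde w_j=\pi_j/\sum_k\pi_k(S_{j|k}/S_{k|j})^m$, which satisfy

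$$\tilde w_*\ge\underline\pi\Lambda^{-m},\qquad\tilde w_j\le\underline\pi^{-1}(\Lambda V_*/V_j)^m .$$

Since $w_j\le1$, we obtain $w_j\le w_j^{1/(2m)}\le\underline\pi^{-1}\Lambda(V_*/V_j)^{1/2}$. Therefore

$$|\hat\theta-\theta|\le\underline\pi^{-1}\Lambda V_*^{1/2}\sum_j|\xi_j|/V_j^{1/2}.$$

Lemma 11 gives $\|\Lambda\|_{L^8}\le CM^2$. Gaussian moments give $\|V_*^{1/2}\|_{L^8}\le C\min_jv_j^{1/2}$. Khintchine's inequality, applied conditionally, gives $\|\xi_j/V_j^{1/2}\|_{L^8}\le C$. By Hölder's inequality with four factors in $L^8$, and since $M\le\underline\pi^{-1}$,

$$\|(\hat\theta-\theta)\mathbb 1_{G^c}\|_{L^2}\le C\underline\pi^{-5}e^{-1/(64h)}\min_jv_j^{1/2}.$$

For small $c_0$, the square of this bound is at most $Ce^{-c_0/h}\min_jv_j$. Adding it to (a) bounds the mean squared error. Finally, the weights are even functions of $\varepsilon$. Thus $\hat\theta-\theta$ is odd and square integrable, so it has mean zero. ∎

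### A.3 Proof of Theorem 4

Take $X_i=\mathbf 1_M$, $\theta=\beta$ and $\tau^2=\log M/(2I)$. Let $\Omega_J$ be the covariance of the cluster

$$Y_{ik}=\theta+\eta_i+\tau(\zeta_{ik}-\zeta_{iJ}),\qquad k=1,\dots,M,$$

where all $\eta_i$ and $\zeta_{ik}$ are independent standard normal variables. This matrix is positive definite, and its $J$th column is $\mathbf 1_M$. The estimator (1) for $\Omega_j$ is therefore the $j$th coordinate mean. Under $\Omega_J$, the smallest candidate variance is $1/I$.

Let $J$ be uniform, and independently let $\theta=L\theta_0$ with $\theta_0\sim N(0,1)$. Reveal all the $\zeta_{ik}$ to the estimator, which can only reduce the Bayes risk. The data are then equivalent to $\zeta$ and $z_i=\theta+\eta_i-\tau\zeta_{iJ}$. Split them into the means $\bar z$ and $\bar\zeta\in\mathbb R^M$, and the centred data $\mathcal C$. The objects $(J,\mathcal C)$, $\bar\zeta$, $\bar\eta$ and $\theta$ are independent. Put $p_j=\mathbb P(J=j\mid\mathcal C)$.

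The posterior probabilities of $J$ given all the data are

$$p_j^L\propto p_j\exp\Big\{-\frac{(\bar z+\tau\bar\zeta_j)^2}{2(L^2+1/I)}\Big\},$$

and they converge almost surely to $p_j$ as $L\to\infty$. Given the data and $J=j$, the parameter is normal with mean $t_L(\bar z+\tau\bar\zeta_j)$ and variance $t_L/I$, where $t_L=L^2/(L^2+1/I)\to1$. By Fatou's lemma, the lower limit of the Bayes risk is at least

$$\frac1I+\tau^2\,\mathbb E\Big[\sum_jp_j\bar\zeta_j^2-\Big(\sum_jp_j\bar\zeta_j\Big)^2\Big]=\frac1I\Big\{1+\tau^2\Big(1-\mathbb E\sum_jp_j^2\Big)\Big\}. \tag{7}$$

The law of $\mathcal C$ given $J=j$ has Kullback–Leibler divergence $\tau^2(I-1)/2\le(\log M)/4$ from its law when $\tau=0$. This also bounds the mutual information between $J$ and $\mathcal C$. Let $x=\mathbb E\max_jp_j$ be the best probability of guessing $J$ from $\mathcal C$. Fano's inequality gives

$$x\log M-\mathrm{ent}(x)\le(\log M)/4,$$

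where $\mathrm{ent}$ is the binary entropy. If $x\ge0.9$, then $\mathrm{ent}(x)<(\log2)/2$, and the left side exceeds $0.4\log M$, a contradiction. Hence $\mathbb E\sum_jp_j^2\le x<0.9$, and (7) is at least $I^{-1}\{1+\log M/(20I)\}$. ∎

### A.4 Proof of Theorem 5

Condition on $\varepsilon^\circ$ and use the notation of A.2. If some $V_j=0$, the interval covers $\theta$ on $G$, so assume otherwise. By (5) and $m\ge\log M$, on $G$ we have $\sigma^2\le e\min_jV_j\le9\hat\sigma^2$.

Put $Z_j=u_j-H_ju_j$, so that $\|Z_j\|\le V_j^{1/2}$ and

$$\hat r-\bar u=\sum_j(w_j-w_j^\circ)Z_j-\sum_jw_j^\circ H_ju_j .$$

Lemma 10 and $\mathbb E\|H_ju_j\|^2\le hV_j$ give $\|(\hat r-\bar u)\mathbb 1_G\|_{L^2}\le C\rho\sigma$. We also have $\|R\mathbb 1_G\|_{L^2}\le C\rho\sigma$. Since $\log M\le c_0/h$, we have $\mathbb P(G^c)\le C\rho^{1/2}$.

Put $x=\rho^{1/2}\sigma/6$. By Markov's inequality, outside an event of probability $C\rho^{1/2}$,

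$$G\text{ holds},\qquad|R|\le x,\qquad\|\hat r-\bar u\|\le\rho^{3/4}\sigma . \tag{8}$$

On (8), Chebyshev's inequality for fresh signs $s'$ gives

$$\mathbb P_{s'}\{|s'^T\bar u|>q_\alpha(\hat r)+x\}\le\alpha':=\alpha+36\rho^{1/2}.$$

Thus $q_\alpha(\hat r)+x\ge q_{\alpha'}(\bar u)$. Also $\hat\ell\ge q_\alpha(\hat r)+2x$ on (8). Failure to cover on (8) therefore implies $|\bar\xi|>q_{\alpha'}(\bar u)$. This threshold depends only on $\varepsilon^\circ$, and it is exceeded with probability at most $\alpha'$. This proves the coverage bound.

For the length, the calculation in (5), with $S_j$ in place of $V_j$, gives

$$\|\hat r\|^2\le\sum_jw_jS_j\le M^{1/m}\hat\sigma^2\le M^{1/m}\min_jV_j .$$

Hoeffding's inequality gives $q_\alpha(r)\le\{2\log(2/\alpha)\}^{1/2}\|r\|$ for every vector $r$. We also have $q_\alpha(r)\le z_{\alpha/2}\|r\|+C_\alpha\|r\|_\infty$. This follows from the Berry–Esseen theorem when $\|r\|_\infty/\|r\|$ is below a constant depending on $\alpha$, and from Hoeffding's bound otherwise. ∎

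### A.5 Proof of Corollary 6

Let $a$ and $a'$ be the stacked weights for $\Sigma=\Sigma(\gamma)$ and its net approximation. Write $\|x\|_\Sigma^2=x^T\Sigma x$.

The matrix Kantorovich inequality (Marshall and Olkin, 1990) states that

$$U^TWU\preceq\cosh^2(\epsilon)\,(U^TW^{-1}U)^{-1}$$

whenever $U$ has orthonormal columns and $W\succ0$ has condition number at most $e^{2\epsilon}$. After whitening by the net approximation, this gives $\|a'\|_\Sigma\le\cosh(\epsilon)\|a\|_\Sigma$.

Since $X^T(a'-a)=0$, formula (1) gives $a^T\Sigma(a'-a)=0$. Hence $\|a'-a\|_\Sigma\le\sinh(\epsilon)\|a\|_\Sigma$, and so $\|a'\|_\Omega\le(1+\chi_\gamma^{1/2}\sinh\epsilon)\|a\|_\Omega$. Now apply Theorem 3(b). ∎

### A.6 Proof of Theorem 7

Write $r_i(\gamma,b)=a_i(\gamma)^T(Y_i-X_ib)$ and $W=\inf_\gamma\sum_ir_i(\gamma,\beta)^2+\eta$. The quantity $W$ depends only on $\varepsilon^\circ$. Put

$$\phi=\delta/(Ih),\qquad k_0=\lceil6\mathcal D/\delta\rceil,\qquad k=\lceil4k_0/\phi\rceil .$$

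Since $Ih\ge1$, we have $\phi\le\delta$, $h\mathcal D\le\delta^{7/2}$ and $hk\log I\le C\delta^{3/2}$.

*Step 1: fitting on a subsample.* Form $J$ by including each cluster independently with probability $\phi$. Let $L(\gamma,b)$ be the sum of the $r_i(\gamma,b)^2$ over $i\in J$, omitting the $k_0$ largest terms. Let $(\hat\gamma,\hat b)$ be the first point, in an enumeration of $\Gamma\times\mathbb Q^p$, with $L\le\inf L+\phi\eta$. It depends only on $J$ and $Y_J$.

Given $Y$, Bernstein's inequality shows that each set $E$ in (3) satisfies

$$\big||E\cap J|-\phi|E|\big|\le\delta\phi|E|+k_0, \tag{9}$$

except with probability at most $2e^{-\delta k_0/3}\le2e^{-2\mathcal D}$. So (9) holds for all these sets with probability at least $1-2e^{-\mathcal D}$. On that event, the full set gives $h|J|\le3\delta$, and each $E$ satisfies

$$(1-\delta)\phi\,(|E|-k)_+\le(|E\cap J|-k_0)_+\le(1+\delta)\phi|E| .$$

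A sum of nonnegative numbers $x_i$, with its $k$ largest terms omitted, equals $\int_0^\infty(\#\{i:x_i>t\}-k)_+\,dt$. Integrate the right inequality at $(\gamma,\beta)$ for each $\gamma$, and the left inequality at $(\hat\gamma,\hat b)$. This produces a set $K_0$ with $|K_0|\le k$ and

$$\sum_{i\notin K_0}r_i(\hat\gamma,\hat b)^2\le\frac{1+\delta}{1-\delta}\,W . \tag{10}$$

*Step 2: deleting clusters.* If $h|J|>3\delta$, return zero. Otherwise let $B$ have rows $a_i(\hat\gamma)^TX_i$. Let $U_i^T$ be the rows of a matrix whose columns form an orthonormal basis of the column space of $B$, so that $\|U_i\|^2\le h$.

For each $K$ with $|K|\le k$, put $E=J\cup K$. Then $h|E|\le4\delta$, and $\sum_{l\notin E}U_lU_l^T\succeq(1-4\delta)\mathrm{Id}$. Set $t_i=0$ for $i\in E$, and

$$t_i=1+U_i^T\Big(\sum_{l\notin E}U_lU_l^T\Big)^{-1}\sum_{l\in E}U_l\qquad(i\notin E).$$

Then $\sum_it_iU_i=\sum_iU_i$, so $B^Tt=c$ and $a_i^K=t_ia_i(\hat\gamma)$ is a candidate. Outside $E$ we have $|t_i-1|\le C\delta$. Its design matrix $\operatorname{diag}(t)B$ therefore has leverage at most $2h$.

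The number $M$ of these candidates satisfies $\log M\le k\log(I+1)\le C\delta^{3/2}/h$. Define $\hat\theta$ by applying the simple rule to them, with a uniform prior and $m=\delta^{1/2}/h$. For small $\delta$, we have $1\le m\le c_0/(2h)$.

*Step 3: the risk.* Let $\mathcal F=\sigma(\varepsilon^\circ,J,s_J)$. Given $\mathcal F$, the candidates are fixed and use only clusters outside $J$, whose signs remain independent and uniform. Write $V^K$ and $S^K$ for the quantities $V_j$ and $S_j$ of candidate $a^K$. By (6),

$$\mathbb E[(\hat\theta-\theta)^2\mathbb 1_{G_1}\mid\mathcal F]\le(1+C\delta)\min_KV^K ,$$

where $G_1$ fails with conditional probability at most $2M^2e^{-1/(16h)}\le Ce^{-\mathcal D}$.

By (4), we have $S^K\ge(1-\delta)V^K$ for every $K$, except with conditional probability at most $\sqrt2Me^{-\delta/(8h)}\le Ce^{-\mathcal D}$. When (10) holds, evaluating the profiled loss at $\hat b$ gives $S^{K_0}\le(1+C\delta)W$. Consequently the event

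$$G_2=\Big\{h|J|\le3\delta,\ \min_KV^K\le(1+C\delta)W\Big\}$$

has probability at least $1-Ce^{-\mathcal D}$. This event is $\mathcal F$-measurable. With $G=G_1\cap G_2$, we obtain

$$\mathbb E[(\hat\theta-\theta)^2\mathbb 1_G]\le(1+C\delta)\,\mathbb EW\le(1+C\delta)\Big(\inf_\gamma\mathbb E(\hat\theta_\gamma-\theta)^2+\eta\Big).\qquad∎$$

### A.7 Proof of Theorem 8

Write $y_j-B_j\beta=x_j+b_j$, where $x_j=(a_{ji}^T\varepsilon_i)_i$ and $b_j=(a_{ji}^T\omega_i)_i$. Then $\|b_j\|^2\le v_j/I$, and

$$T_j:=\Big|\frac{S_j}{v_j}-1\Big|\le\Big|\frac{\|x_j\|^2}{v_j}-1\Big|+\frac{2|b_j^Tx_j|+3\|b_j\|^2+2\|H_jx_j\|^2}{v_j}.$$

By Bernstein's inequality, the first term has $\psi_1$ norm at most $C_KI^{-1/2}$. The two terms involving $b_j$ have $\psi_1$ norm at most $C_K/I$. By Lemma 9 and $\operatorname{tr}H_j\le p$, the last has $\psi_1$ norm at most $C_Kp/I$. Hence $\|T_j\|_{\psi_1}\le C_K\lambda$, and $G=\{\max_jT_j\le1/2\}$ has the stated probability.

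Take $w_j^\circ\propto\pi_jv_j^{-m}$, and put $\sigma^2=\sum_jw^\circ_jv_j$. Apply Lemma 10 with $e_{jk}=\log(S_j/v_j)-\log(S_k/v_k)$ and $E_{jk}=2T_j+2T_k$. The errors $\xi_j=\mathbf 1^T(x_j+b_j)$ satisfy $\|\xi_j\|_{L^2}\le(1+\zeta)v_j^{1/2}$ and $\|\xi_j\|_{L^6}\le C_Kv_j^{1/2}$. It follows that

$$\|(\hat\theta-\theta)\mathbb 1_G\|_{L^2}\le(1+\zeta+C_Km\lambda)\sigma .$$

Now use (5) with $v_j$ in place of $V_j$. ∎

### A.8 Proofs of Propositions 1 and 2

*Proposition 1(a).* Take $n_i=1$ and $X_i=(1,x_i)$, with $\theta$ the slope. Groups $\mathsf A$ and $\mathsf B$ each contain $r$ observations at $x=1$ and $r$ at $x=-1$. One further observation, indexed by $0$, has $x_0=0$.

Fix $0<t<1/4$. The first working model has precision $\varpi_i=1$ on $\mathsf A\cup\{0\}$ and $\varpi_i=t$ on $\mathsf B$. The second interchanges these values. In both, $a_i=\varpi_ix_i/\{2r(1+t)\}$. Thus $a_0=0$, and the leverage is at most $1/r$ as in Example 2. Let the true variances be $t^2$ on $\mathsf A$, $1$ on $\mathsf B$, and $L$ at observation $0$. Then $v_2/v_1=(1+t^4)/(2t^2)$.

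Omitting observation $0$ does not change the slope estimate. Omitting $i\ne0$ changes it by $-a_i\hat\varepsilon_i/(1-\ell_i)$, where $\hat\varepsilon_i$ is the residual and $\ell_i\le1/r\le1/2$ is the usual regression leverage. As $L\to\infty$, the jackknife criterion divided by $\varepsilon_0^2$ therefore converges in probability to

$$\Big(\frac{\varpi_0}{\sum_i\varpi_i}\Big)^2\sum_{i\ne0}\frac{a_i^2}{(1-\ell_i)^2}.$$

The sum $\sum_ia_i^2$ is the same for both models, so the limit for model 2 is at most $16t^2<1$ times that for model 1. Model 2 is thus selected with probability tending to one. Neither slope estimate involves $\varepsilon_0$, so $\mathcal R\to v_2/v_1$. Now let $t\downarrow0$.

*Proposition 1(b).* Take the design and candidates of A.3, and let all $Y_{ik}$ be independent Bernoulli$(1/2)$ variables. The criterion for the $j$th coordinate mean is proportional to $1/4-(\bar Y_j-1/2)^2$. Hence $\mathcal R=\mathbb E\max_j4I(\bar Y_j-1/2)^2$. The claim follows from the central limit theorem and Fatou's lemma. ∎

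*Proposition 2.* Consider two laws. Under the first, $\theta=0$ and $Y_{i1}=0$, while $Y_{i2}$ equals $1$ with probability $1-t$ and $-(1-t)/t$ otherwise. Under the second, $\theta=1$ and $Y_{i2}=1$, while $Y_{i1}$ equals $0$ with probability $1-t$ and $1/t$ otherwise.

Both laws have mean zero errors and a candidate of variance zero, and both are symmetric when $t=1/2$. Under each, all clusters equal $(0,1)$ with probability $(1-t)^I$. On that sample, any value of $T$ is at distance at least $1/2$ from one of the two values of $\theta$. For one of the two laws, this occurs with conditional probability at least $1/2$. ∎
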